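\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\vol}{vol}

\title{A left inverse for the Dirac operator and the vanishing of the
uniformly finite $\hat{A}$ class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\section*{Introduction}

The manifolds in this paper are connected, complete, spin, and of bounded
geometry: the injectivity radius has a positive lower bound, and the
curvature tensor and each of its covariant derivatives are bounded. On
such a manifold the $\hat{A}$ form determines a class in the uniformly
finite homology of Block and Weinberger. Whyte \cite{Wh} proved that this
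class is zero when the manifold is non-compact and has non-negative scalar
curvature. Our purpose is to give a simpler proof of his theorem.

The problem is to bound the integral of $\hat{A}$ over a region by the size
of its boundary. Whyte smooths the boundary with the chopping theorem of
Cheeger and Gromov, and applies the Atiyah--Patodi--Singer theorem in its
form for non-product metrics. He controls the $\eta$ invariant by a theorem
of Ramachandran, and the index by a Bochner formula with boundary terms and
eigenvalue estimates for the Dirac operator of the boundary. The later
version for twisted operators, due to de Lima \cite{dL}, takes the same
route. We know of no other proof.

We need no hypersurface, and none of these tools. On spinors supported in
the region, the Dirac operator has a left inverse. By the Lichnerowicz
formula and the Poincar\'e inequality on a ball, this inverse is uniformly
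bounded near the edge of the region. Moving it around a trace compares the
heat traces on positive and negative spinors, with errors only at the edge.
This is Proposition \ref{key}, which is the new step. The only index
theorem we use is the ordinary local one.

The reduction to a boundary estimate is as in \cite{BW} and \cite{Wh}, and
the passage from the $\hat{A}$ form to the heat kernel is a variant of the
argument in \cite{Roe}. We prove what we need of both. The first section
is motivation, and the proof occupies the second and third.

\section{Infinite Connected Sums}

Let $M$ be non-compact, of dimension $n$. Multiplying the metric by a large
constant, which affects nothing we want to prove, we assume that the
injectivity radius exceeds $10$ and that the sectional curvatures are at
most $1/100$ in absolute value. Write $B_p(r)$ for the open ball of radius
$r$ about $p$. Fix a maximal subset $\Gamma$ of $M$ whose points are at
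mutual distance at least $1$. The balls $B_p(1)$, $p\in\Gamma$, cover $M$,
and for each $r$ the balls $B_p(r)$ have bounded overlap.

The group $H_0^{uf}(M)$ of \cite{BW} consists of the chains
$\sum_{p\in\Gamma}a_p\,p$ with bounded real coefficients, modulo boundaries
of chains $\sum b_{pq}\,(p,q)$ in which both the coefficients and the
distances $d(p,q)$ are bounded. A uniformly discrete set $S\subset M$ gives
a class $[S]$, by moving each of its points to a nearest point of $\Gamma$.

For a closed $n$-manifold $N$, let $M\#_SN$ be the result of attaching a
copy of $N$ by connected sum at every point of $S$. We consider metrics of
bounded geometry in its natural bounded distortion class.

\begin{theorem}\label{constr}(\cite{BW}) Suppose that $n\geq 5$, that $M$
has uniformly positive scalar curvature, and that $N$ is simply connected.
If $[S]=0$, then $M\#_SN$ carries such a metric with uniformly positive
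scalar curvature.
\end{theorem}

When $\hat{A}(N)\neq0$, Roe's index theorem \cite{Roe} gives a partial
converse. It averages over large regions, and so it sees $[S]$ only modulo
the closure of the boundaries. For an example of what is lost, take
$M={\mathbb R}\times S^{n-1}$ and let $S$ have one point over each perfect
square. Every average of $S$ is zero. Yet $[S]\neq0$, since a long interval
holds arbitrarily many squares, while a uniformly finite $1$-chain carries
only a bounded amount across its two ends. To detect such classes, all
errors must be bounded by the size of the boundary of a region, however
large its volume.

\section{The uniformly finite $\hat{A}$ class}

Let $\kappa$ be the scalar curvature of $M$ and $\hat{A}$ the degree $n$
part of its $\hat{A}$ form. We assume $4$ divides $n$, as otherwise this
form is zero. The letter $C$ stands for constants which depend only on $n$
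and the bounds on the geometry.

Take a partition of unity $\{f_p\}_{p\in\Gamma}$ with $f_p=0$ outside
$B_p(1)$, and set
$$a_p=\int_M f_p\hat{A},\qquad
\hat{A}^{uf}(M)=\Big[\sum_{p\in\Gamma}a_p\,p\Big]\in H_0^{uf}(M).$$
This is the class of \cite{Wh}, where the same formula gives the duality
between bounded de Rham cohomology in degree $n$ and $H_0^{uf}$.

\begin{theorem}\label{main}(\cite{Wh}) If $M$ is non-compact and
$\kappa\geq0$, then $\hat{A}^{uf}(M)=0$.
\end{theorem}

Non-compactness is implicit in \cite{Wh}. A Ricci flat $K3$ surface shows
that it is needed.

Make $\Gamma$ into a graph by joining distinct points at distance at most
$3$. For $F\subset\Gamma$, let $\partial F$ be the set of vertices which
are not in $F$ but have a neighbor in $F$. We use the following half of the
vanishing criterion of \cite{BW}. The proof is a familiar use of the
Hahn--Banach theorem (compare \cite{Su}).

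\begin{lemma}\label{hb} Let $a$ be a real function on $\Gamma$ with
$|\sum_{p\in F}a_p|\leq L|\partial F|$ for every finite $F$. Then $a$ is
the boundary of a $1$-chain on the graph with coefficients bounded by $L$.
\end{lemma}

\begin{proof}
Orient the edges. For a finitely supported function $g$ on $\Gamma$, let
$\delta g$ take the value $g(q)-g(p)$ on the edge $(p,q)$. Note that
$|\partial F|\leq\|\delta 1_F\|_{\ell^1}$. If $g\geq0$ then
$g=\int_0^\infty 1_{\{g>\tau\}}\,d\tau$, so
$$\Big|\sum_p a_pg(p)\Big|\leq
L\int_0^\infty\|\delta1_{\{g>\tau\}}\|_{\ell^1}\,d\tau
=L\|\delta g\|_{\ell^1}.$$
The same bound follows for $g=g_+-g_-$ of either sign, because
$|\delta g|=|\delta g_+|+|\delta g_-|$. Hence
$\delta g\mapsto\sum a_pg(p)$ is a well defined functional of norm at most
$L$ on a subspace of $\ell^1$ of the edges. Extend it to all of $\ell^1$
with the same norm. The extension is given by a function $b$ on the edges
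with $|b|\leq L$, and taking $g=1_{\{p\}}$ shows that $\partial b=a$.
\end{proof}

When $M$ is non-compact every finite subset of $\Gamma$ is proper. Theorem
\ref{main} is therefore a consequence of the next estimate, in which $M$
may be compact or not.

\begin{theorem}\label{bndry} Let $F$ be a finite proper subset of $\Gamma$,
and suppose $\kappa\geq0$ on $B_p(1)$ for all $p\in F$. Then
$$\Big|\sum_{p\in F}\int_Mf_p\hat{A}\Big|\leq C|\partial F|.$$
\end{theorem}

\section{Index Theory}

Let $D$ be the Dirac operator on the spinor bundle
$\Sigma=\Sigma^+\oplus\Sigma^-$. We recall from \cite{LM} that $D$ is
essentially self-adjoint, that it exchanges $\Sigma^+$ and $\Sigma^-$, and
that its commutator with a function $\psi$ is Clifford multiplication
$c(d\psi)$. For a smooth spinor $u$ of compact support, the Lichnerowicz
formula reads
\begin{equation}\label{lich}
\|Du\|^2=\|\nabla u\|^2+\frac14\int_M\kappa|u|^2 .
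\end{equation}
Here $\|u\|$ is the $L^2$ norm, and $\|u\|_W$ will be the $L^2$ norm over
$W$. For operators, $\|\cdot\|_1$ is the trace norm, and $\Str$ is the
trace on $L^2(\Sigma^+)$ minus the trace on $L^2(\Sigma^-)$. Its fibrewise
version is $\str$.

Put $K_t=e^{-tD^2}$. The operators $D^kK_t$ are bounded, by the spectral
theorem, and have smooth kernels. In normal coordinates and radially
parallel frames on the balls $B_p(4)$, the metric is uniformly comparable
to the Euclidean one, and the metric and connection have uniformly bounded
derivatives of each order. So the interior elliptic estimates and Sobolev
inequalities on these balls have constants independent of $p$.

We begin with two standard facts.

\begin{lemma}\label{trace} Let $T$ be a bounded operator from a Hilbert
space to $L^2(\Sigma)$ whose range consists of smooth spinors. If
$\|D^kTw\|_{B_p(3)}\leq L\|w\|$ for all $w$ and $0\leq k\leq n+1$, then
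$\|1_{B_p(2)}T\|_1\leq CL$.
\end{lemma}

\begin{proof}
Let $\rho$ be a fixed radial cutoff, equal to $1$ on $B_p(2)$ and supported
in $B_p(5/2)$. Use normal coordinates to place $B_p(3)$ in a fixed flat
torus. By the elliptic estimate, $\rho T$ has norm at most $CL$ as a map
into the Sobolev space $H^{n+1}$ of the torus. The inclusion
$H^{n+1}\to L^2$ is trace class, since its singular values are comparable
to $(1+|m|)^{-n-1}$, $m\in{\mathbb Z}^n$.
\end{proof}

In particular $\sigma D^kK_t$ is trace class for any smooth, compactly
supported endomorphism $\sigma$ of $\Sigma$. Its trace is found by
integrating along the diagonal.

\begin{theorem}\label{local}(Local index theorem and heat expansion,
\cite{BGV}, Chapters 2 and 4) As $t\to0$, the form $\str K_t(x,x)\,d\!\vol$
converges uniformly to $\hat{A}$. Also, there are smooth endomorphisms
$E_j$ of $\Sigma$ such that, for $x\in M$ and $0<t\leq1$,
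\begin{equation}\label{expand}
\Big|(DK_t)(x,x)-\sum_{j=1}^{n/2}t^{-j}E_j(x)\Big|\leq C.
\end{equation}
\end{theorem}

This is usually stated for closed manifolds, so we recall why it holds
uniformly under bounded geometry (compare \cite{Roe}). The usual
approximate heat kernel is
$$h_t(x,y)=\chi(d(x,y))\,(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}
\sum_{j=0}^{J}t^j\Theta_j(x,y),$$
where the cutoff $\chi$ is $1$ on $[0,1]$ and $0$ on $[2,\infty)$. The
$\Theta_j$ solve transport equations along geodesics from $y$, so they and
their derivatives are uniformly bounded. For $J$ large, depending on $n$,
the error $r_t=(\partial_t+D_x^2)h_t$ and its first $2n$ derivatives in $x$
are bounded by $C$ for $t\leq1$. Duhamel's formula gives
$$h_t(\cdot,y)-K_t(\cdot,y)=\int_0^tK_{t-\tau}\,r_\tau(\cdot,y)\,d\tau .$$
The heat operators do not increase the norm $\|(1+D^2)^nv\|$, and this norm
controls the $C^1$ norm of $v$. So the left side has $C^1$ norm at most
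$Ct$, and both claims reduce to the same claims for $h_t$. The first is
then the local index theorem, a pointwise identity for the
$\str\Theta_j(x,x)$. The second holds with
$E_j(y)=(4\pi)^{-n/2}(D_x\Theta_{n/2-j})(y,y)$, as the Gaussian has zero
gradient at $x=y$.

\medskip

We can now replace $\hat{A}$ by the heat kernel at time $1$. This is the
argument of McKean and Singer with a cutoff inserted, and it makes no use
of the sign of $\kappa$.

\begin{proposition}\label{heat} For every smooth function $\psi$ of compact
support,
$$\Big|\Str(\psi K_1)-\int_M\psi\hat{A}\Big|\leq C\int_M|d\psi| .$$
\end{proposition}

\begin{proof}
Let $I(t)=\Str(\psi K_t)$, so that $I(t)\to\int\psi\hat{A}$ as $t\to0$.
Exchanging the odd operators $\psi DK_{t/2}$ and $K_{t/2}D$ changes the
sign of the supertrace, and moving the even operator $K_{t/2}$ around it
does not. Thus
$$\Str(\psi D^2K_t)=-\Str(D\psi DK_t)
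=-\Str(c(d\psi)DK_t)-\Str(\psi D^2K_t).$$
With (\ref{expand}) this gives, for $0<t\leq1$,
$$I'(t)=\frac12\Str(c(d\psi)DK_t)=\sum_{j=1}^{n/2}\beta_jt^{-j}+R(t),
\qquad |R(t)|\leq C\int_M|d\psi|,$$
where the $\beta_j$ do not depend on $t$. If some $\beta_j$ were non-zero,
$I(t)$ would be unbounded as $t\to0$. So $I'=R$, and we integrate from $0$
to $1$.
\end{proof}

Now let $F$ be as in Theorem \ref{bndry}, and set
$$X=M\setminus\bigcup_{p\in\Gamma\setminus F}B_p(1),\qquad
U=\bigcup_{p\in\partial F}B_p(2),\qquad
V=\bigcup_{p\in\partial F}B_p(3).$$
The closed set $X$ is covered by the unit balls about points of $F$. So it
is compact, and $\kappa\geq0$ on it. Fix a smooth
$\theta:{\mathbb R}\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on
$[3/2,\infty)$, and define
$$\phi(x)=\prod_{p\in\Gamma\setminus F}\theta(d(p,x)).$$
Then $\phi$ is smooth and supported in $X$, and $|d\phi|\leq C$ by bounded
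overlap. Moreover
\begin{equation}\label{cut}
d\phi=0\quad\mbox{and}\quad\phi^2=\sum_{p\in F}f_p
\qquad\mbox{outside }U.
\end{equation}
Indeed, let $x\notin U$. If $x$ is in no $B_q(1)$ with $q\in F$, then
$\phi=0$ near $x$ and the sum is $0$ at $x$. If $x$ is in such a ball, then
it is in no $B_p(2)$ with $p\in\Gamma\setminus F$, since such a $p$ would
belong to $\partial F$. Then $\phi=1$ near $x$ and the sum is $1$ at $x$.

\begin{proposition}\label{key} $|\Str(\phi^2K_1)|\leq C|\partial F|$.
\end{proposition}

\begin{proof}
Write $K=K_1$, and $K^\pm$ for its restrictions to $L^2(\Sigma^\pm)$. We
show that
\begin{equation}\label{oneside}
\Tr(\phi K^+\phi)\leq\Tr(\phi K^-\phi)+C|\partial F|.
\end{equation}
The same argument applies with $+$ and $-$ exchanged, and the two
inequalities together are the proposition.

Let $\mathcal{E}$ be the space of smooth sections of $\Sigma^+$ over $M$
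which vanish outside $X$. For $u\in\mathcal{E}$ we have
$\|\nabla u\|\leq\|Du\|$ by (\ref{lich}). If $W$ is a connected, bounded,
smooth domain containing a ball $B_p(1)$ with $p\in\Gamma\setminus F$, then
$|u|$ vanishes on that ball. The Poincar\'e inequality for the function
$|u|$ then gives $\|u\|_W\leq C_W\|\nabla u\|_W$. We use this twice.

First take $W\supset X$, which is possible as $M$ is connected and
$F\neq\Gamma$. We get $\|u\|\leq C_W\|Du\|$. So there is a bounded operator
$Q:L^2(\Sigma^-)\to L^2(\Sigma^+)$ with
$$QDu=u\quad\mbox{for }u\in\mathcal{E},\qquad
Q=0\quad\mbox{on }(D\mathcal{E})^\perp .$$
The norm of $Q$ depends on $F$, but it will not enter any estimate.

Next take $W=B_p(3)$ with $p\in\partial F$. Here $C_W\leq C$, by comparison
with concentric Euclidean balls. Summing the squares over $p$ gives the
first of the following inequalities, and the second follows from it since
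$D(\phi u)=\phi Du+c(d\phi)u$:
\begin{equation}\label{edge}
\|u\|_V\leq C\|Du\|,\qquad \|D(\phi u)\|\leq C\|Du\|
\qquad(u\in\mathcal{E}).
\end{equation}

The operator $\phi K^+\phi$ takes values in $\mathcal{E}$, and
$D\phi K^+\phi=c(d\phi)K^+\phi+\phi DK^+\phi$ is trace class. Therefore
$$\Tr(\phi K^+\phi)=\Tr(QD\phi K^+\phi)=\Tr(D\phi K^+\phi\,Q).$$
Let $\Pi$ be the orthogonal projection of $L^2(\Sigma^-)$ onto the closure
of $D\mathcal{E}$. Then
\begin{equation}\label{three}
D\phi K^+\phi\,Q=\phi K^-\phi\,\Pi+\phi K^-c(d\phi)Q+c(d\phi)K^+\phi\,Q .
\end{equation}
Indeed, both sides are bounded, both vanish on $(D\mathcal{E})^\perp$, and
they agree on $D\mathcal{E}$ by the Leibniz rule and $DK=KD$. We take the
three terms in turn.

Since $\phi K^-\phi$ is a non-negative operator and $\Pi$ is an orthogonal
projection, the trace of the first term is at most $\Tr(\phi K^-\phi)$.

Lemma \ref{trace}, applied to $T=K$ at each $p\in\partial F$, gives
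$\|K1_U\|_1=\|1_UK\|_1\leq C|\partial F|$. By (\ref{cut}) and (\ref{edge}),
the operator $c(d\phi)Q=1_Uc(d\phi)Q$ has norm at most $C$. So the second
term has trace norm at most $C|\partial F|$.

For the third term we apply Lemma \ref{trace} to $T=K\phi Q$. As each
$D^kT$ is bounded and vanishes on $(D\mathcal{E})^\perp$, it is enough to
check the hypothesis for $w=Du$ with $u\in\mathcal{E}$. Then $Tw=K\phi u$.
For $1\leq k\leq n+1$, the spectral theorem and (\ref{edge}) give
$$\|D^kK\phi u\|=\|D^{k-1}KD(\phi u)\|\leq C\|w\|.$$
For $k=0$ we use $1-e^{-\lambda^2}\leq|\lambda|$ to get
$$\|K\phi u\|_V\leq\|\phi u\|_V+\|(1-K)\phi u\|
\leq\|u\|_V+\|D(\phi u)\|\leq C\|w\|.$$
Hence $\|1_UT\|_1\leq C|\partial F|$, and the third term, which equals
$c(d\phi)1_UT$, has trace norm at most $C|\partial F|$. Taking the trace of
(\ref{three}) now gives (\ref{oneside}).
\end{proof}

We have $\vol(U)\leq C|\partial F|$. So by (\ref{cut}) and Proposition
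\ref{heat} with $\psi=\phi^2$, the three numbers
$$\sum_{p\in F}\int_Mf_p\hat{A},\qquad\int_M\phi^2\hat{A},\qquad
\Str(\phi^2K_1)$$
differ by at most $C|\partial F|$. Proposition \ref{key} bounds the last of
them. Theorems \ref{bndry} and \ref{main} are proved.

\section{Applications}

We first recall how Whyte deduces the converse of Theorem \ref{constr}.

\begin{corollary}(\cite{Wh}) Let $M$ be non-compact with $\kappa\geq0$. If
$\hat{A}(N)\neq0$ and $[S]\neq0$, then no metric of bounded geometry in the
bounded distortion class of $M\#_SN$ has non-negative scalar curvature.
\end{corollary}

\begin{proof}
By Chern--Weil theory (\cite{Wh}, Section 2), $\hat{A}^{uf}$ depends only on
the bounded distortion class, and
$\hat{A}^{uf}(M\#_SN)=\hat{A}^{uf}(M)+\hat{A}(N)[S]$. If there were such a
metric, Theorem \ref{main} would apply to both manifolds and give
$\hat{A}(N)[S]=0$.
\end{proof}

The estimate for domains on which the proof in \cite{Wh} rests can also be
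recovered, in a form which asks for no regularity of the boundary. We keep
our normalization of the metric, and allow $M$ to be compact.

\begin{corollary} Let $Y$ be a compact proper subset of $M$ on which
$\kappa\geq0$, and let $Z$ be the $4$-neighborhood of its frontier
$\partial Y$. Then
$$\Big|\int_Y\hat{A}\Big|\leq C\vol(Z).$$
\end{corollary}

\begin{proof}
Let $F$ be the set of $p\in\Gamma$ with $B_p(1)\subset Y$. It is finite and
proper. The functions $1_Y$ and $\sum_{p\in F}f_p$ can differ only on unit
balls which meet both $Y$ and its complement, and these lie in $Z$. Each
$p\in\partial F$ is within distance $3$ of $\partial Y$, so the disjoint
balls $B_p(1/2)$, $p\in\partial F$, lie in $Z$ as well. Thus
$|\partial F|\leq C\vol(Z)$, and Theorem \ref{bndry} gives the result.
\end{proof}

If $\partial Y$ is a smooth hypersurface with a given bound on its second
fundamental form, its normal exponential map has bounded Jacobian on
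$\partial Y\times[-4,4]$. The right side is then at most a constant times
the $(n-1)$-dimensional volume of $\partial Y$.

Finally, scalar curvature entered only through the inequality
$\|\nabla u\|\leq\|Du\|$. So the proof applies unchanged to the Dirac
operator twisted by a Hermitian bundle $E$ of bounded geometry, provided
the curvature term in its Weitzenb\"ock formula is non-negative. On a
non-compact manifold it shows that the top degree part of the product of
the total $\hat{A}$ form and $\mathrm{ch}(E)$ is zero in $H_0^{uf}$.

\begin{thebibliography}{BGV}

\bibitem[BGV]{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels
and Dirac Operators}, Grundlehren Math. Wiss. 298, Springer, 1992.

\bibitem[BW]{BW} J. Block and S. Weinberger, Aperiodic tilings, positive
scalar curvature, and amenability of spaces, {\em J. Amer. Math. Soc.} 5
(1992), 907--918.

\bibitem[dL]{dL} L. L. de Lima, Infinite connected sums, $K$-area and
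positive scalar curvature, arXiv:math/0408228.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, {\em Spin Geometry},
Princeton University Press, 1989.

\bibitem[Roe]{Roe} J. Roe, An index theorem on open manifolds I, II,
{\em J. Differential Geom.} 27 (1988), 87--113 and 115--136.

\bibitem[Su]{Su} D. Sullivan, Cycles for the dynamical study of foliated
manifolds and complex manifolds, {\em Invent. Math.} 36 (1976), 225--255.

\bibitem[Wh]{Wh} K. Whyte, Index theory with bounded geometry, the
uniformly finite $\hat{A}$ class, and infinite connected sums,
{\em J. Differential Geom.} 59 (2001), 1--14; arXiv:math/0405271.

\end{thebibliography}

\end{document}
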